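\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newcommand{\bx}{{\mathbf x}} \newcommand{\bm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}} \newcommand{\bt}{{\mathbf t}}
\newcommand{\CC}{{\mathcal C}} \newcommand{\CP}{{\mathcal P}}
\newcommand{\CS}{{\mathcal S}} \newcommand{\CW}{{\mathcal W}}
\newcommand{\RU}{{\mathrm U}} \newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Sp}{{\mathrm{Sp}}} \newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\diag}{{\mathrm{diag}}} \newcommand{\Mat}{{\mathrm{Mat}}}
\renewcommand{\Re}{{\mathrm{Re}}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the local converse theorem for $\RU(2,2)$}
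\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. We give a short local proof that a generic representation of $\RU_{E/F}(2,2)$ is determined by its Rankin--Selberg gamma factors with twists by $\GL_1(E)$ and $\GL_2(E)$. The compactness of the flag variety takes the place of the analysis of partial Bessel functions in earlier proofs. No assumption is made on the residue characteristic or on central characters.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields, and fix a generic character $\psi_U$ of a maximal unipotent subgroup of $\RU_{E/F}(n,n)$. The Rankin--Selberg method attaches a gamma factor $\gamma(s,\pi\times\tau,\psi)$ to an irreducible $\psi_U$-generic representation $\pi$ of this group and an irreducible generic representation $\tau$ of $\GL_k(E)$. The local converse problem is to recover $\pi$ from these factors. It was posed in the following form.

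\begin{conj*}[{\cite[Conjecture 6.3]{JngN}}]
An irreducible $\psi_U$-generic representation $\pi$ of $\RU_{E/F}(n,n)$ is determined up to isomorphism by the factors $\gamma(s,\pi\times\tau,\psi)$, where $\tau$ runs over the irreducible supercuspidal representations of $\GL_k(E)$, $k\le n$.
\end{conj*}

The purpose of this paper is to give a simple proof of the following result for $n=2$.

\begin{theorem*}[Theorem \ref{thm:main} and Proposition \ref{prop:central}]
Let $\pi,\pi'$ be irreducible admissible $\psi_U$-generic representations of $\RU_{E/F}(2,2)$. Suppose that
$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)$$
for $k=1,2$ and every irreducible generic representation $\tau$ of $\GL_k(E)$. Then $\pi\cong\pi'$.
\end{theorem*}

\noindent\textbf{Remark:} The gamma factors are the ones used in \cite{Zh1}. Morimoto \cite{Mo2} has shown that, suitably normalized, they are multiplicative and equal to Shahidi's factors, so that supercuspidal twists suffice. We do not use his result.

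\medskip

The theorem is due to Q. Zhang \cite{Zh1} when $E/F$ is unramified or $p$ is odd. His proof assumes that $\pi$ and $\pi'$ have the same central character; this hypothesis appears in \cite[Theorem 5.6]{Zh1}, though not in the statement in the introduction of that paper. Two proofs for general $n$ followed. Morimoto \cite[Theorem 9.4]{Mo1} used descent to reduce the problem to the converse theorem for general linear groups \cite{Chai, JLiu}. Zhang \cite[Theorem 8.1]{Zh2} combined Howe vectors with the theory of partial Bessel functions of Cogdell, Shahidi and Tsai \cite{CST}; that argument is written out for supercuspidal representations of $\Sp_{2n}$. Our contribution is the proof rather than the statement.

We keep the plan of Baruch \cite{Ba1,Ba2} and Zhang. One takes the difference $D=W-W'$ of Whittaker functions of $\pi$ and $\pi'$ with $W(1)=W'(1)=1$, and makes it vanish on one Bruhat cell after another by averaging over compact unipotent groups. In \cite{Zh1} most of the work goes into two things: a stability property of Howe vectors (Propositions 2.5 and 4.2 there), and the evaluation of the intertwining operator on special sections (\S3 there). Two observations make both unnecessary.

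\begin{enumerate}
\item The function $D$ is right invariant under an open subgroup. So if it vanishes on the boundary of a Bruhat cell, it vanishes over a whole neighborhood of that boundary in the flag variety, and its support in the cell is compact \emph{modulo the Borel subgroup} (Lemma \ref{lem:compact}). This gives all the uniformity in the torus variable that is needed, whether or not $\pi$ is supercuspidal.
\item On such a support, the intertwining integral of a section concentrated near the base point is an integral over a compact set. We therefore never compute it. A change of variables moves it onto $D$, in the same way for both twists (Proposition \ref{prop:key}).
\end{enumerate}

Our averages are the ones that define Howe vectors, but we use only their formal properties. From outside we need the basic facts that define the gamma factors, and the completeness lemma of Jacquet and Shalika. Both are recalled in \S1, and both are also used in \cite{Zh1,Zh2}.

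Some of the ingredients have a longer history. Filtering by Bruhat cells and averaging over large compact unipotent groups is a method of Casselman and Shalika \cite{CS}; see \cite{LM,CST} for related arguments on Bessel functions. Sections with small support are used in \cite{Ba1,Zh1}, and the change of variables in (2) is the usual one for the adjoint of an intertwining operator. The idea of reading the central character from highly ramified twists comes from the case of $\GL_n$, see \cite{JS} and \cite[Corollary 2.7]{JngNS}.

Here is the plan of the paper. After recalling the gamma factors in \S1, we develop the two observations in \S2 and \S3. We apply them to the $\GL_1$ twists in \S4 and to the $\GL_2$ twists in \S5, which proves the theorem when the central characters agree. In \S6 we show that the $\GL_1$ twists force them to agree.

\section*{Notations}

We write $x\mapsto\bar x$ for the conjugation of $E/F$, $\tr$ for the trace, $|\cdot|$ for the normalized absolute value of $E$, $\CP_E$ for the maximal ideal of its ring of integers, and $E^1$ for the group of elements of norm one. Fix nontrivial additive characters $\psi$ of $F$ and $\psi_E$ of $E$ with $\psi_E|_F=1$, so that $\psi_E(\bar x)=\psi_E(-x)$. Fix a character $\mu$ of $E^\times$ whose restriction to $F^\times$ is the quadratic character of $E/F$. A function on a $p$-adic group is called \emph{smooth} if it is right invariant under some open compact subgroup.

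\subsection*{The groups}
For $k=1,2$ put
$$\sigma_k=\begin{pmatrix}&1_k\\-1_k&\end{pmatrix},\qquad G_k=\{g\in\GL_{2k}(E): g\sigma_k{}^t\bar g=\sigma_k\}.$$
The Siegel parabolic subgroup is $P_k=M_kN_k$, where $M_k$ and $N_k$ consist of the elements
$$\bm_k(a)=\begin{pmatrix}a&\\&{}^t\bar a^{-1}\end{pmatrix},\ a\in\GL_k(E),\qquad \bn_k(b)=\begin{pmatrix}1_k&b\\&1_k\end{pmatrix},\ b={}^t\bar b.$$
The open cell is $\Omega_k=P_k\sigma_kN_k=P_k\sigma_kP_k$. Let $N^{(k)}$ be the upper triangular unipotent subgroup of $\GL_k(E)\cong M_k$, and let $U_k=N^{(k)}N_k$. We view $\psi_E$ as a character of $N^{(2)}\cong E$, and as the trivial character of $N^{(1)}=\{1\}$. When $k=2$ we drop the subscript, so $G=\RU_{E/F}(2,2)$. We embed $G_1$ in $G$ by letting it act on the second and fourth coordinates.

Let $T$ be the torus of elements $\bt(a_1,a_2)=\bm(\diag(a_1,a_2))$, and put $\bt(a)=\bt(a,1)$ and $B=TU$. The center $Z$ of $G$ consists of the scalars in $E^1$. The generic character of $U$ is
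$$\psi_U(u)=\psi_E(-u_{12})\psi(u_{24}).$$
Let $\CC$ be the space of smooth functions $D$ on $G$ with $D(ug)=\psi_U(u)D(g)$ for $u\in U$. Throughout, $\pi$ and $\pi'$ are irreducible admissible $\psi_U$-generic representations of $G$, with central characters $\omega_\pi,\omega_{\pi'}$ and Whittaker models $\CW(\pi),\CW(\pi')\subset\CC$.

\subsection*{Roots and Bruhat cells}
The simple roots are $\alpha(\bt(a_1,a_2))=a_1/a_2$ and $\beta(\bt(a_1,a_2))=a_2\bar a_2$. Their root groups $U_\alpha$ and $U_\beta$ consist of the elements $\bx_\alpha(x)=\bm\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$, $x\in E$, and $\bx_\beta(b)=\bn_1(b)$, $b\in F$. We represent the simple reflections by $s_\alpha=\bm\left(\begin{smallmatrix}&1\\1&\end{smallmatrix}\right)$ and $s_\beta=\sigma_1$. Put $j(g)=s_\alpha gs_\alpha$ and $w_2=j(s_\beta)$. The elements $\bt(a)$ and $w_2$ act only on the first and third coordinates, so they commute with $U_\beta$. Moreover $U\cap w_2^{-1}Bw_2=U_\beta$.

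Let $Y$ be the union of the five cells $BwU$ with $w$ of length at most $2$, that is, $w=1$, $s_\alpha$, $s_\beta$, $s_\alpha s_\beta$, $s_\beta s_\alpha$. Then
$$P\subset Y,\qquad G=Y\sqcup Bw_2U\sqcup\Omega .$$

\section{Local gamma factors}

In this section $k=1$ or $2$. The definitions are those of \cite[\S1]{Zh1}. Sign conventions in the Fourier transform and in the intertwining operator vary in the literature, and they play no role below.

\subsection{Weil representations}
The Weil representation $\omega=\omega_{\mu,\psi^{-1}}$ of $G_k$ acts on the Schwartz space $\CS(E^k)$ of row vectors by
\begin{align*}
\omega(\bm_k(a))\phi(x)&=\mu(\det a)|\det a|^{1/2}\phi(xa),\\
\omega(\bn_k(b))\phi(x)&=\psi^{-1}(xb\,{}^t\bar x)\phi(x),\\
\omega(\sigma_k)\phi(x)&=\epsilon_k\int_{E^k}\phi(y)\psi^{-1}(\tr(x\,{}^t\bar y))\,dy,
\end{align*}
where $\epsilon_k\neq0$ is a constant. Suppose that $y\in E^k$ and a compact set of pairs $(x,b)$ are given. If $\phi$ is the characteristic function of a small enough open compact neighborhood of $y$, these formulas show that on the given set
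\begin{equation}\label{eq:weil}
\omega(\sigma_k\bn_k(b))\phi(x)=c\,\psi^{-1}\big(yb\,{}^t\bar y+\tr(x\,{}^t\bar y)\big)
\end{equation}
with a constant $c\ne0$.

\subsection{Induced representations}
Let $(\tau,V_\tau)$ be an irreducible generic representation of $\GL_k(E)$, with a nonzero $\psi_E$-Whittaker functional $\lambda$. Put $W_v(a)=\lambda(\tau(a)v)$. Let $I(s,\tau)$ be the space of smooth functions $\xi_s:G_k\to V_\tau$ with
$$\xi_s(n\bm_k(a)g)=|\det a|^{s+(k-1)/2}\tau(a)\xi_s(g),\qquad n\in N_k,\ a\in\GL_k(E).$$
All sections $\xi_s$ will be rational in $q_E^{-s}$, where $q_E$ is the order of the residue field of $E$.

Let $J$ be the antidiagonal permutation matrix of size $k$. Put $a^*=J\,{}^t\bar a^{-1}J$, $\tau^*(a)=\tau(a^*)$ and $\tilde w=\bm_k(J)\sigma_k$. Then $\tilde w\bm_k(a)\tilde w^{-1}=\bm_k(a^*)$. The involution $a\mapsto a^*$ preserves $N^{(k)}$ and its character $\psi_E$, so $\lambda$ is also a Whittaker functional of $\tau^*$. The intertwining operator $M(s):I(s,\tau)\to I(1-s,\tau^*)$ is given for $\Re(s)\gg0$ by
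\begin{equation}\label{eq:M}
M(s)\xi_s(g)=\int_{N_k}\xi_s(\tilde w^{-1}ng)\,dn .
\end{equation}
It continues rationally in $q_E^{-s}$, and $M(1-s)M(s)$ is multiplication by a nonzero rational function \cite[IV.1, IV.3]{Wa}. The last fact is needed only in \S6.

\subsection{Zeta integrals and gamma factors}
For $D\in\CC$ and $\phi\in\CS(E^k)$, define a function on $G_k$ by
$$A_{D,\phi}(g)=\begin{cases}\displaystyle\int_E D\big(j(\bx_\alpha(x)g)\big)\,\omega(g)\phi(x)\,dx,&k=1,\\[2mm] D(g)\,\omega(g)\phi(e_2),&k=2,\end{cases}$$
where $e_2=(0,1)$. This function is smooth and left $N_k$-invariant, and it transforms on the left under $N^{(k)}$ by $\psi_E^{-1}$. The zeta integral is
$$\Psi(D,\phi,\xi_s)=\int_{U_k\backslash G_k}A_{D,\phi}(g)\,\lambda(\xi_s(g))\,dg .$$

\begin{prop}\label{prop:fe}
Let $W\in\CW(\pi)$ and $\phi\in\CS(E^k)$.
\begin{enumerate}
\item The integrals $\Psi(W,\phi,\xi_s)$ converge absolutely for $\Re(s)\gg0$ and are rational in $q_E^{-s}$. In particular, for $g\in G_k$ and $v\in V_\tau$, the integral
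$$\int_{N^{(k)}\backslash\GL_k(E)}A_{W,\phi}(\bm_k(a)g)W_v(a)|\det a|^s\,da$$
converges absolutely for $\Re(s)\gg0$.
\item There is a meromorphic function $\gamma(s,\pi\times\mu\tau,\psi)$, independent of $W$, $\phi$ and $\xi_s$, such that
$$\Psi(W,\phi,M(s)\xi_s)=\gamma(s,\pi\times\mu\tau,\psi)\,\Psi(W,\phi,\xi_s).$$
\end{enumerate}
\end{prop}

For (1) see \cite[Proposition 6.4]{BAS}. Part (2) is the definition of the gamma factor. It rests on the uniqueness of Fourier--Jacobi models \cite{GGP,Su}; see \cite[\S3]{Mo2}. The integral on its left side converges for $\Re(s)\ll0$.

We say that $(\mathrm H_k)$ holds if $\pi$ and $\pi'$ have the same gamma factors for all irreducible generic representations of $\GL_k(E)$. In that case the functional equation holds on the sum of the two Whittaker models. Hence, for $D\in\CW(\pi)+\CW(\pi')$,
\begin{equation}\label{eq:use}
\Psi(D,\phi,\xi_s)\equiv0\quad\Longrightarrow\quad\Psi(D,\phi,M(s)\xi_s)\equiv0 .
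\end{equation}
This is the only way in which the gamma factors are used.

\begin{lem}[{Jacquet--Shalika \cite[Lemma 3.2]{JS}; see also \cite[Corollary 2.1]{Ch}}]\label{lem:JS}
Let $\Phi$ be a smooth function on $\GL_k(E)$ with $\Phi(ua)=\psi_E^{-1}(u)\Phi(a)$ for $u\in N^{(k)}$. Assume that its support is compact modulo $N^{(k)}$ on each level set of $|\det|$. Suppose that for every irreducible generic $\tau$ and every $v\in V_\tau$, the integral
$$\int_{N^{(k)}\backslash\GL_k(E)}\Phi(a)W_v(a)|\det a|^s\,da$$
converges absolutely and vanishes on some half plane. Then $\Phi=0$.
\end{lem}

For $k=1$ this is Mellin inversion, and the support condition is empty. For $k=2$, the functions $a\mapsto A_{D,\phi}(\bm(a)g)$ satisfy the support condition. This follows from the Iwasawa decomposition, because $\omega(g)\phi(0,a_2)\ne0$ bounds $|a_2|$ and, by smoothness, $D(\bt(a_1,a_2)g)\neq0$ bounds $|a_1/a_2|$.

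\section{Whittaker functions on Bruhat cells}

\subsection{A compactness lemma}

\begin{lem}\label{lem:compact}
Let $X=QwR$ be either a Bruhat cell $BwU$ of $G$ or the cell $P_k\sigma_kN_k$ of $G_k$. Let $D$ be a smooth function on the group that vanishes on $\partial X=\overline X-X$. Then $R$ has an open compact subgroup $C$ such that $D$ vanishes on $X-QwC$.
\end{lem}

\begin{proof}
Let $K$ be an open subgroup fixing $D$. Then $D$ vanishes on $(\partial X)K$, which is open and left $Q$-stable. The image of $\overline X-(\partial X)K$ in the flag variety $Q\backslash G_k$ is closed, hence compact, and it lies in $Q\backslash X$. The sets $Q\backslash QwC$ form a directed open cover of $Q\backslash X$, so one of them contains this image.
\end{proof}

\subsection{Averaging}
For $D\in\CC$ and a compact subgroup $C$ of $U$, put
$$D_C(g)=\int_C D(gc)\psi_U^{-1}(c)\,dc,$$
where $C$ has volume one. This is a finite linear combination of right translates of $D$, so averaging preserves $\CC$, $\CW(\pi)$ and $\CW(\pi')$. Clearly
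$$D_C(1)=D(1),\qquad D_C(gc)=\psi_U(c)D_C(g)\ \ (c\in C),\qquad (D_{C'})_C=D_C\ \ (C'\subset C).$$
If $D$ vanishes on a right $C$-stable set, so does $D_C$. The words \emph{for large $C$} mean: for all open compact subgroups $C$ of $U$ that contain a suitable compact set. Every compact subset of $U$ lies in such a subgroup.

\begin{lem}\label{lem:cell}
Let $D\in\CC$ and let $w$ be a Weyl element. Suppose that for large $C$, the function $D_C$ vanishes on all cells of length less than that of $w$. Then for large $C$:
\begin{enumerate}
\item $D_C$ vanishes on $BwU-BwC$;
\item if $t\in T$ and $D_C(tw)=0$, then $D_C$ vanishes on $UtwU$.
\end{enumerate}
\end{lem}

\begin{proof}
The boundary of $BwU$ is a union of cells of smaller length, so some $D_{C'}$ vanishes on it. By Lemma \ref{lem:compact}, for large $C\supset C'$ the function $D_{C'}$ vanishes on the right $C$-stable set $BwU-BwC$. Hence so does $D_C=(D_{C'})_C$. Part (2) follows from (1), because $UtwU\cap BwC=UtwC$.
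\end{proof}

\begin{prop}\label{prop:cells}
Suppose that $D\in\CC$ vanishes on $Z$.
\begin{enumerate}
\item For large $C$, the function $D_C$ vanishes on $Y$ and on $Bw_2U-Bw_2C$.
\item If moreover $D_C$ vanishes on $Z\bt(E^\times)w_2$ for large $C$, then $D_C$ vanishes outside $\Omega$ for large $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta$ be a simple root with $w\delta>0$, and let $t\in T$. Comparing the left and right equivariance of $D_C$ gives
\begin{equation}\label{eq:rel}
D_C(tw)\neq0\quad\Longrightarrow\quad\psi_U(twuw^{-1}t^{-1})=\psi_U(u)\ \text{ for all }u\in U_\delta\cap C.
\end{equation}
We also note that if $\beta(\bt(a_1,a_2))=a_2\bar a_2$ is close to $1$, it is the square of some $r\in F^\times$ close to $1$, and then $a_2\in E^1r$.

(1) Let $w=1$. By smoothness $D$ vanishes on $ZT_0$ for an open subgroup $T_0$ of $T$. So $D$, and with it every $D_C$, vanishes on $UZT_0=ZT_0U$. On the other hand, if $D_C(t)\ne0$, then \eqref{eq:rel} gives
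$$\psi_E((\alpha(t)-1)x)=\psi((\beta(t)-1)b)=1\quad\text{whenever }\bx_\alpha(x),\bx_\beta(b)\in C.$$
For large $C$ this puts $\alpha(t)$ and $\beta(t)$ so close to $1$ that $t\in ZT_0$. Thus $D_C$ vanishes on $B$.

Now take $w=s_\alpha,s_\beta,s_\alpha s_\beta,s_\beta s_\alpha$ in turn, with $\delta=\beta,\alpha,\alpha,\beta$ respectively. Then $w\delta$ is $\alpha+\beta$ or $2\alpha+\beta$, and $\psi_U$ is trivial on its root group. By \eqref{eq:rel}, $D_C$ vanishes on $Tw$ as soon as $\psi_U$ is nontrivial on $U_\delta\cap C$. By Lemma \ref{lem:cell}(2), it vanishes on $BwU$ for large $C$. This proves the assertion on $Y$, and Lemma \ref{lem:cell}(1) then gives the assertion on $w_2$.

(2) Fix $C'$ so large that the hypothesis and Lemma \ref{lem:cell}(2), with $w=w_2$, apply to $D_{C'}$. By smoothness $D_{C'}$ vanishes on $T'w_2$, where $T'=Z\bt(E^\times)T_1$ for some open subgroup $T_1$ of $T$. Hence it vanishes on $UT'w_2U$, and so does $D_C$ for every $C\supset C'$. On the other hand, if $C$ is large and $D_C(tw_2)\ne0$, then \eqref{eq:rel} with $\delta=\beta$ puts $\beta(t)$ so close to $1$ that $t\in T'$. Thus $D_C$ vanishes on $Tw_2$, and by Lemma \ref{lem:cell}(2) on $Bw_2U$.
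\end{proof}

\section{The intertwining operator}

\begin{prop}\label{prop:key}
Let $k=1$ or $2$ and assume $(\mathrm H_k)$. Let $D\in\CW(\pi)+\CW(\pi')$ and $\phi\in\CS(E^k)$. If $A=A_{D,\phi}$ vanishes outside $\Omega_k$, then
$$\int_{N_k}A(m\sigma_kn)\,dn=0\qquad\text{for all }m\in M_k.$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:compact}, $A$ is supported in $P_k\tilde wN_0$ for an open compact subgroup $N_0$ of $N_k$. Since $M_k\sigma_k=M_k\tilde w$, we have to show that
$$\Phi(a)=\int_{N_k}A(\tilde w\bm_k(a)n)\,dn=\int_{N_0}A(\bm_k(a^*)\tilde wn)\,dn$$
is zero. The last integral is a finite sum, uniformly in $a$. So $\Phi$ satisfies the smoothness, equivariance and support conditions of Lemma \ref{lem:JS}.

Let $\tau$ and $v\in V_\tau$ be given. Choose a principal congruence subgroup $K$ of $G_k$ such that $K$ fixes $A$ and $K\cap M_k$ fixes $v$. Let $\xi_s\in I(s,\tau)$ be the section supported on $P_kK$ with
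\begin{equation}\label{eq:section}
\xi_s(n\bm_k(a)\kappa)=|\det a|^{s+(k-1)/2}\tau(a)v,\qquad n\in N_k,\ \kappa\in K,
\end{equation}
and put $f_s=\lambda\circ\xi_s$. As $A$ vanishes on $P_k$, it vanishes on $P_kK$. Hence $\Psi(D,\phi,\xi_s)=0$, and by \eqref{eq:use} also $\Psi(D,\phi,M(s)\xi_s)=0$.

Suppose that $A(g)\ne0$. Then $gK\subset\Omega_k$, so $P_kKg^{-1}\subset\Omega_k$. Thus $P_k\backslash P_kKg^{-1}$ is a compact subset of $P_k\backslash\Omega_k\cong N_k$. In other words, the integrand in \eqref{eq:M} is supported in a compact set independent of $s$. Therefore \eqref{eq:M} holds at such $g$ for \emph{all} $s$. For $\Re(s)\ll0$ we obtain
\begin{align*}
0=\Psi(D,\phi,M(s)\xi_s)&=\int_{U_k\backslash G_k}A(g)\int_{N_k}f_s(\tilde w^{-1}ng)\,dn\,dg\\
&=\int_{N^{(k)}\backslash G_k}A(g)f_s(\tilde w^{-1}g)\,dg\\
&=\int_{N^{(k)}\backslash P_kK}A(\tilde wg)f_s(g)\,dg\\
&=c\int_{N^{(k)}\backslash\GL_k(E)}\Phi(a)W_v(a)|\det a|^{s+(k-1)/2}\,da,
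\end{align*}
with $c>0$. The third line uses that $\tilde w$ normalizes $N^{(k)}$. The fourth uses that $da\,dn$ is a left Haar measure on $P_k$ in the coordinates $\bm_k(a)n$.

To justify these steps, repeat them with $|A|$ and $|f_s|$. After the substitution $a\mapsto a^*$, the last line becomes a finite sum of integrals of the kind in Proposition \ref{prop:fe}(1), for $\tau^*$ and with absolute values. These converge for $\Re(s)\ll0$. Lemma \ref{lem:JS} now gives $\Phi=0$.
\end{proof}

\section{Twists by $\GL_1(E)$}

For $x\in E$ and $b\in F$ put $\nu(x,b)=\bn\left(\begin{smallmatrix}b&\bar x\\x&0\end{smallmatrix}\right)$. Note that $\psi_U(\nu(x,b))=1$. Matrix multiplication gives
$$j\big(\bx_\alpha(x)\bm_1(a)\big)=\bt(a)j(\bx_\alpha(xa)),\qquad j\big(\bx_\alpha(x)\sigma_1\bn_1(b)\big)=w_2\nu(x,b).$$
Hence, for $D\in\CC$ and $\phi\in\CS(E)$,
\begin{align}
A_{D,\phi}(\bm_1(a))&=\mu(a)|a|^{-1/2}\int_ED\big(\bt(a)j(\bx_\alpha(x))\big)\phi(x)\,dx,\label{eq:small}\\
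A_{D,\phi}(\bm_1(a)\sigma_1\bn_1(b))&=\mu(a)|a|^{-1/2}\int_ED\big(\bt(a)w_2\nu(x,b)\big)\,\omega(\sigma_1\bn_1(b))\phi(x)\,dx.\label{eq:big}
\end{align}

\begin{prop}\label{prop:gl1}
Assume $(\mathrm H_1)$ and $\omega_\pi=\omega_{\pi'}$. Let $D=W-W'$, where $W\in\CW(\pi)$, $W'\in\CW(\pi')$ and $W(1)=W'(1)=1$. Then $D_C$ vanishes outside $\Omega$ for large $C$.
\end{prop}

\begin{proof}
The functions $D$ and $D_C$ transform under $Z$ by $\omega_\pi$, and $D$ vanishes on $Z$. Let $C$ be as in Proposition \ref{prop:cells}(1). By part (2) of that proposition, it is enough to prove that $D_C(\bt(a)w_2)=0$ for all $a\in E^\times$.

The element $\bt(a)w_2\nu(x,b)$ lies in $Bw_2C$ exactly when $\nu(x,b)\in U_\beta C$. The pairs $(x,b)$ with this property form an open compact neighborhood $S$ of $0$ in $E\times F$. Since $\bt(a)w_2$ commutes with $U_\beta$ and $\psi_U(\nu(x,b))=1$, we have
$$D_C(\bt(a)w_2\nu(x,b))=\begin{cases}D_C(\bt(a)w_2),&(x,b)\in S,\\0,&(x,b)\notin S.\end{cases}$$
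As $D_C$ vanishes on $P$, the function $A_{D_C,\phi}$ vanishes on $P_1=G_1-\Omega_1$, by \eqref{eq:small}. So Proposition \ref{prop:key} and \eqref{eq:big} give
$$D_C(\bt(a)w_2)\int_S\omega(\sigma_1\bn_1(b))\phi(x)\,dx\,db=0$$
for every $\phi\in\CS(E)$. By \eqref{eq:weil} with $y=0$, we can choose $\phi$ so that the integrand is a nonzero constant on $S$.
\end{proof}

\section{Twists by $\GL_2(E)$}

\begin{thm}\label{thm:main}
Assume $(\mathrm H_1)$, $(\mathrm H_2)$ and $\omega_\pi=\omega_{\pi'}$. Then $\pi\cong\pi'$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:gl1} there are $W\in\CW(\pi)$ and $W'\in\CW(\pi')$, with $W(1)=W'(1)=1$, such that $D=W-W'$ vanishes outside $\Omega$. By Lemma \ref{lem:compact}, $D$ is supported in $P\sigma N_0$ for an open compact subgroup $N_0$ of $N$. Averaging $W$ and $W'$ over $N_0$ preserves these properties, so we may assume that $D(gn)=\psi_U(n)D(g)$ for $n\in N_0$. Proposition \ref{prop:key} now gives
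$$D(\bm(a)\sigma)\int_{N_0}\psi_U(n)\,\omega(\sigma n)\phi(e_2a)\,dn=0$$
for all $a\in\GL_2(E)$ and $\phi\in\CS(E^2)$. Fix $a$. We have $\psi_U(\bn(b))=\psi(e_2b\,{}^t\bar e_2)$. So by \eqref{eq:weil} with $y=e_2$, we can choose $\phi$ such that the integrand is a nonzero constant on $N_0$.

Thus $D$ vanishes on $M\sigma$, hence on $P\sigma N_0$, hence everywhere. The irreducible spaces $\CW(\pi)$ and $\CW(\pi')$ then share the nonzero function $W=W'$, so they are equal.
\end{proof}

\section{The central character}

The following proposition removes the hypothesis $\omega_\pi=\omega_{\pi'}$ from Theorem \ref{thm:main}, and so completes the proof of the theorem stated in the introduction.

\begin{prop}\label{prop:central}
If $(\mathrm H_1)$ holds, then $\omega_\pi=\omega_{\pi'}$.
\end{prop}

\begin{proof}
Fix $z_0\in Z=E^1$. Take $W\in\CW(\pi)$ and $W'\in\CW(\pi')$ with $W(1)=W'(1)=1$, both fixed by $K=G\cap(1+\Mat_{4\times4}(\CP_E^m))$ for some $m\ge1$. The function
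$$D=\omega_\pi(z_0)^{-1}W-\omega_{\pi'}(z_0)^{-1}W'$$
vanishes on $z_0UK$. We must show that $D(1)=0$.

\emph{Step 1: choice of a character.} Write $D=D^0+D^1$, where $D^0$ equals $D$ on $ZUK$ and is zero elsewhere. Both summands lie in $\CC$, and $D^1$ vanishes on $Z$. Fix $C$ so large that Proposition \ref{prop:cells}(1) applies to $D^1_C$, and that the function
$$h(a)=\int_C\psi_E((1-a)c_{12})\,dc$$
is supported in $1+\CP_E^m$. Then $h(1)=1$ and $D_C(\bt(a))=h(a)D(\bt(a))=h(a)D(1)$.

By Hilbert's Theorem 90, $z_0=\bar y/y$ with $y\in E^\times$, and we may scale $y$ by $F^\times$. Consider the fractional ideal
$$I=\{e\in E:\psi_E\text{ is trivial on }ey\CP_E^m\}.$$
Take $|y|\ge1$ so large that $I\subset\CP_E^m$, that $h$ is invariant under $1+I$, and that $c_{12}\in y\CP_E^m$ for all $c\in C$. By Fourier inversion on $E^\times$, there is a character $\chi$ with
\begin{equation}\label{eq:gauss}
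\int_{E^\times}h(a)\psi_E(-ay)\chi(a)\,d^\times a\ne0.
\end{equation}
The substitution $a\mapsto a(1+e)$ shows that $\chi(1+e)=\psi_E(ey)$ for $e\in I$. Hence $\chi^*(a)=\chi(\bar a)^{-1}$ satisfies
$$\chi^*(1+e)=\psi_E(-\bar ey)=\psi_E(e\bar y)=\psi_E(ez_0y),\qquad e\in I.$$

\emph{Step 2: a vanishing integral.} We claim that for $a\in E^\times$ and $u\in U$ with $u_{12}=y$,
\begin{equation}\label{eq:claim}
\int_ID_C\big(\bt(1+e)\bt(a)w_2u\big)\chi^*(1+e)\,de=0 .
\end{equation}
Since $u\notin U_\beta C$, the function $D^1_C$ contributes nothing. So it suffices to show that
\begin{equation}\label{eq:claim0}
\int_ID^0(\bt(1+e)g)\chi^*(1+e)\,de=0\qquad\text{for }g=\bt(a)w_2uc,\ c\in C.
\end{equation}
The element $\bt(1+e)$ lies in $K$ and normalizes $U$, so left multiplication by it preserves $ZUK$. We may therefore assume that $g=zu'\kappa$ with $z\in Z$, $u'\in U$ and $\kappa\in K$. The fourth row of $u'$ is $(0,0,-\overline{u'_{12}},1)$, and $g$ has the same fourth row as $uc$. Comparing the $(4,3)$ entries gives
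$$-\overline{(y+c_{12})}=z\big(\kappa_{43}-\overline{u'_{12}}\,\kappa_{33}\big),$$
whence $u'_{12}\in zy(1+\CP_E^m)$. It follows that
$$D^0(\bt(1+e)g)=\psi_E(-eu'_{12})D(g)=\psi_E(-ezy)D(g).$$
So the integral in \eqref{eq:claim0} equals $D(g)\int_I\psi_E(ey(z_0-z))\,de$. If $z_0-z\notin\CP_E^m$, the second factor is zero. If $z_0-z\in\CP_E^m$, then $g\in z_0UK$ and the first factor is zero. This proves the claim.

\emph{Step 3: the functional equation.} Put $\eta=\mu^{-1}\chi$ and $\widetilde D(g)=D_C(g\bx_\alpha(y))$. Then $\widetilde D\in\CW(\pi)+\CW(\pi')$, and $\mu\eta^*=\chi^*$ because $\mu$ is trivial on norms. Compute the zeta integral over the open cell $\Omega_1$, integrating first over $M_1$. By \eqref{eq:big}, and by \eqref{eq:claim} with $u=\nu(x,b)\bx_\alpha(y)$, we get
$$\Psi(\widetilde D,\phi,M(s)\xi_s)=0\qquad\text{for all }\phi\in\CS(E),\ \xi_s\in I(s,\eta).$$
Apply \eqref{eq:use} to the section $M(s)\xi_s$ of $I(1-s,\eta^*)$. Since $M(1-s)M(s)$ is a nonzero scalar, we find that $\Psi(\widetilde D,\phi,\xi_s)=0$ for all $\phi$ and $\xi_s$.

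Now let $\phi$ be the characteristic function of an ideal so small that $j(\bx_\alpha(x))$ fixes $\widetilde D$ for all $x$ in it. Let $\xi_s$ be a section of the form \eqref{eq:section}, with $v\neq0$, for a congruence subgroup of $G_1$ that fixes $A_{\widetilde D,\phi}$. We have $\widetilde D(\bt(a))=D(1)h(a)\psi_E(-ay)$. So by \eqref{eq:small}, $\Psi(\widetilde D,\phi,\xi_s)$ is the product of $D(1)$, the integral \eqref{eq:gauss} and a nonzero constant. Hence $D(1)=0$.
\end{proof}

\end{document}
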